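\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\mathsf{v}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}

\title{Large deviations for the largest singular value of a large auto-covariance matrix and for polynomials in Gaussian matrices}
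\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_s$ be the lag-$s$ auto-covariance matrix of $T$ observations of a $p$-dimensional noise, where $p/T\to y$. The largest eigenvalue of $X_sX_s^\top$ is known to converge to the right edge of the limiting spectrum. We determine the exponential rate of its deviations as part of a general result. First, for every self-adjoint polynomial in independent Gaussian matrices and strongly convergent deterministic matrices, we find the exact exponential cost of an eigenvalue at any point outside the limiting spectrum, and we prove a large deviation principle for the largest eigenvalue. Second, for auto-covariance matrices at one or several lags, we show that the rate is the same for all sharp sub-Gaussian noises. For one lag it is explicit and has a phase transition at $\sqrt y(1+\sqrt y)^3$, beyond which the leading left and right singular vectors begin to align.

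\medskip\noindent\textbf{Keywords:} Auto-covariance matrix; Largest eigenvalue; Large deviations; Noncommutative polynomials; Phase transition.

\noindent\textbf{Mathematics Subject Classification:} 60B20, 60F10, 46L54.
\end{abstract}

\section{Introduction}

Let $\varepsilon_1,\dots,\varepsilon_T$ be independent vectors in $\R^p$ with independent standardized entries. For a fixed lag $s\ge1$, put
\begin{equation}\label{model}
X_s=\frac1T\sum_{t=s+1}^{T}\varepsilon_t\varepsilon_{t-s}^\top,\qquad A_T=X_sX_s^\top .
\end{equation}
These matrices arise as the noise part of the dynamic factor model $x_t=\Lambda f_t+\varepsilon_t+\mu$, in which the number of factors is read from the large singular values of the auto-covariance matrices of $x_t$ \cite{LY,LWY}. If $l_1$ is the largest eigenvalue of $A_T$, then $\PP(l_1\ge\lambda)$ is the probability that pure noise imitates a factor of size $\lambda$. We study this probability when $p/T\to y\in(0,\infty)$.

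The typical position of extreme eigenvalues is well understood. The limiting spectral distribution of $A_T$ was found in \cite{LPY,WY}, and Wang and Yao \cite{WY} proved by the moment method that $l_1$ converges almost surely to its right edge
\[
b=\tfrac18\big(-1+20y+8y^2+(1+8y)^{3/2}\big).
\]
Several lags are treated in \cite{BB,LT}. More generally, polynomials in Gaussian and deterministic matrices typically have no eigenvalue away from the limiting spectrum \cite{HT,Male,FSW}. Nonasymptotic bounds such as \cite{BBvH,BKNPW} quantify this, but they do not identify the exponential rate.

Exact rates are known for more special models. The GOE was treated in \cite{BDG}, using the joint density of its eigenvalues. Guionnet and Husson \cite{GH} introduced a tilting by spherical integrals, which covers Wigner and Wishart matrices with sharp sub-Gaussian entries. Their method was extended to sums of two matrices \cite{GM}, generalized sample covariance matrices \cite{HM}, variance profiles \cite{DGH}, and Gaussian Kronecker matrices \cite{GHR}, which are polynomials of degree one. For Haar unitary matrices, Austin \cite{Aus} obtained large deviations of operator norms in terms of an entropy of representations. To our knowledge, the rate has not been determined for general polynomials in Gaussian and deterministic matrices, nor for $A_T$. Linearization does not reduce the question to \cite{GHR}, since it generally moves the edge into an interior gap of the spectrum.

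The purpose of this paper is to solve these two problems. First, Theorem \ref{thm1} gives the cost of an outlier at any real point, and the large deviation principle for the largest eigenvalue, for every self-adjoint polynomial. The rate is a variational expression over matrices of fixed size. Second, Theorem \ref{thm2} shows that for sharp sub-Gaussian noise and $\lambda>b$,
\begin{equation}\label{rate}
-\lim_{T\to\infty}\frac1T\log\PP(l_1\ge\lambda)=I(\lambda):=\int_b^\lambda\frac{r_+(u)-r_-(u)}{2u}\,du ,
\end{equation}
where $r_-(u)<r_+(u)$ are the two positive solutions of
\begin{equation}\label{kappa}
\kappa(r):=\max\Big\{\frac{(1+r)(y+r)^2}{r},\ \frac{r(1+y+2r)^2}{1+r}\Big\}=u .
\end{equation}
The maximum in \eqref{kappa} produces a phase transition. Theorem \ref{thm3} treats several lags, including the matrix $\sum_{s\le L}X_sX_s^\top$ of Lam and Yao \cite{LY}.

The proof of Theorem \ref{thm1} measures the volume of the approximate null vectors of a linearization. At the exponential scale, this volume is deterministic when there is an outlier and vanishes otherwise, so its mean determines the probability. The idea is akin to counting eigenvalues by integration over eigenvectors \cite{EKS}, and to the spherical integrals of \cite{GH}. It needs no convexity and applies in interior gaps.

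Section \ref{sec2} collects definitions and three estimates. Polynomials are studied in Section \ref{sec3} and auto-covariance matrices in Section \ref{sec4}. The computation leading to \eqref{rate} is postponed to Section \ref{sec5}.

\section{Some preliminary estimates}\label{sec2}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Euclidean or Hilbert--Schmidt norm, $\tr$ for the unnormalized trace, and $\tr_N$ for the partial trace over $\R^N$. A vector $\psi\in\R^d\otimes\R^N$ is identified with a $d\times N$ matrix, so that $(a\otimes G)\psi=a\psi G^\top$.

\begin{definition}
A sequence of events $\Omega_N$ is \textbf{negligible} if $N^{-1}\log\PP(\Omega_N)\to-\infty$.
\end{definition}

\begin{definition}
A real variable $\xi$ with mean $0$ and variance $1$ is \textbf{$\sigma$-sub-Gaussian} if $\E e^{t\xi}\le e^{\sigma^2t^2/2}$ for all $t\in\R$. It is \textbf{sharp sub-Gaussian} if this holds with $\sigma=1$, as it does for Gaussian, Rademacher and uniform variables.
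\end{definition}

Consider real $N\times N$ matrices $G_1,\dots,G_k$ and $D_1,\dots,D_l$ under the following conditions.

\smallskip
\noindent(a). The entries of the matrices $\sqrt N G_i$ are independent and $\sigma$-sub-Gaussian, with $\sigma$ fixed.

\noindent(b). The $D_j$ are deterministic and uniformly bounded in norm. They converge in $*$-distribution to elements $\mathsf d_j$ of a $C^*$-algebra with a faithful tracial state $\tau$.
\smallskip

A \emph{polynomial} $Q$ is a noncommutative polynomial in these variables and their adjoints, with real square matrices of a fixed size as coefficients. We write $Q_N=Q(G,D)$ and $Q_\infty=Q(\mathsf c,\mathsf d)$, where $\mathsf c$ is a free circular family, free from $\mathsf d$. Some statements need a third condition.

\smallskip
\noindent(c). The entries are Gaussian, and $\|Q(D)\|\to\|Q(\mathsf d)\|$ for every polynomial in the $D_j$ alone.
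\smallskip

Under (a), the usual net argument gives constants $c,K_0>0$ with
\begin{equation}\label{norm}
\PP\big(\max_i\|G_i\|>K\big)\le e^{-cK^2N},\qquad K\ge K_0 .
\end{equation}
Under (a)--(c), strong asymptotic freeness states that
\begin{equation}\label{strong}
\|Q_N\|\to\|Q_\infty\|\quad\text{in probability, for every polynomial }Q .
\end{equation}
This is proved for GOE matrices in \cite{FSW}, following \cite{Male}, and each $G_i$ is a multiple of a corner of a GOE matrix of size $2N$. Conditions (a) and (b) are assumed in the rest of this section.

\begin{lemma}\label{bulk}
For a self-adjoint polynomial $Q$, a continuous function $g$ and $\eta>0$, the event
\[
\big\|N^{-1}\tr_N g(Q_N)-(\mathrm{id}\otimes\tau)g(Q_\infty)\big\|>\eta
\]
is negligible.
\end{lemma}

\begin{proof}
By \eqref{norm} we may work on the convex set $\mathcal K=\{\max_i\|G_i\|\le K\}$, with $K$ large and fixed. By polynomial approximation it suffices to consider the normalized trace $h$ of a monomial, viewed as a function of the vector $\xi$ of all entries of the $\sqrt NG_i$. For Gaussian entries, $\E h$ has the stated limit by asymptotic freeness. Replacing one entry by a Gaussian changes $\E h$ by $O(N^{-5/2})$, by a third-order Taylor expansion, so the limit is the same under (a).

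For concentration we use convexity, in the spirit of \cite{MSz}. On $\mathcal K$, the gradient of $h$ is $O(N^{-1})$ and its Hessian is $O(N^{-2})$. Hence $h=h_1-h_2$ with $h_2=CN^{-2}\|\xi\|_2^2$, where both terms are convex and $O(N^{-1})$-Lipschitz on $\mathcal K$. Extend them to the whole space with the same properties.

Let $\xi'$ be obtained from $\xi$ by setting to zero the entries of modulus above $N^{1/4}$. For a small $c>0$ we have $\E\exp(c(\xi_j-\xi_j')^2)\to1$ uniformly in $j$, so $\PP(\|\xi-\xi'\|_2>\eta N)\le e^{-c\eta^2N^2+o(N^2)}$. By Talagrand's inequality for convex Lipschitz functions \cite{Led}, each of $h_1(\xi')$, $h_2(\xi')$ is within $\eta$ of its median outside an event of probability $4e^{-c\eta^2N^{3/2}}$. Thus on $\mathcal K$, up to a negligible event, $h$ is within $O(\eta)$ of a constant. By \eqref{norm}, this constant is $\E h+o(1)$.
\end{proof}

A \emph{pencil} is a polynomial of degree at most one,
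\begin{equation}\label{pencil}
\cL_N=B_N+\sum_{i=1}^k\big(a_i\otimes G_i+a_i'\otimes G_i^\top\big),
\end{equation}
where $a_i,a_i'$ are $d\times d$ matrices and $B_N$ involves only the $D_j$. For $\psi\in\R^d\otimes\R^N$ and a symmetric $2d\times2d$ matrix $\Xi$, put
\[
V_N\psi=\begin{pmatrix}\psi\\B_N\psi\end{pmatrix},\qquad
\Gamma(\psi)=(V_N\psi)(V_N\psi)^\top,\qquad
Q_N(\Xi)=V_N^\top(\Xi\otimes I)V_N .
\]
Then $\langle\psi,Q_N(\Xi)\psi\rangle=\tr\Xi\Gamma(\psi)$. Let $\vol$ be $(N/2\pi)^{dN/2}$ times Lebesgue measure on $\R^d\otimes\R^N$.

\begin{definition}
Let $\Gamma\ge0$ be a real $2d\times2d$ matrix with upper left $d\times d$ block $\rho$, and let $\alpha,\beta$ be the upper and lower $d\times 2d$ halves of $\Gamma^{1/2}$. The \textbf{energy} and the \textbf{entropy} of $\Gamma$ are
\begin{align*}
\cE(\Gamma)&=\frac12\log\det\Big(I+\sum_i(a_i\rho a_i^\top+a_i'\rho a_i'^\top)\Big)\\
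&\quad+\frac12\min_{w_i\in\R^{2d\times2d}}\Big\{\sum_i\|w_i\|_2^2+\Big\|\beta+\sum_i(a_i\alpha w_i^\top+a_i'\alpha w_i)\Big\|_2^2\Big\},\\
\cH(\Gamma)&=\frac12\inf\big\{\tr\Xi\Gamma-(\tr\otimes\tau)\log Q_\infty(\Xi)\ :\ Q_\infty(\Xi)\text{ positive and invertible}\big\}.
\end{align*}
\end{definition}

The function $\cE$ is continuous, and $-\infty\le\cH(\Gamma)\le\frac12\tr\rho$.

\begin{lemma}\label{energy}
Fix $K$. If the entries are Gaussian, then uniformly in $\|\psi\|_2\le K$,
\begin{equation}\label{en}
\E\exp\big(-\tfrac N2\|\cL_N\psi\|_2^2\big)=\exp\big(-N\cE(\Gamma(\psi))+O(\sqrt N)\big).
\end{equation}
For general entries, \eqref{en} holds uniformly over those $\psi$ for which all entries of $V_N\psi$ have modulus at most $K/\sqrt N$.
\end{lemma}

\begin{proof}
\underline{Gaussian entries.} Choose an orthogonal $O$ with $(V_N\psi)O=(\Gamma^{1/2},0)$. The matrices $O^\top G_iO$ have the same law as the $G_i$. Call $w_i$ their upper left $2d\times2d$ corners. The first $2d$ columns of $(\cL_N\psi)O$ form the matrix $\beta+\sum_i(a_i\alpha w_i^\top+a_i'\alpha w_i)$. The other columns are independent of these and of each other. They are centered Gaussian with covariance $N^{-1}\sum_i(a_i\rho a_i^\top+a_i'\rho a_i'^\top)$. Gaussian integration gives \eqref{en} with error $O(1)$.

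\underline{General entries.} Let $Y=\sqrt N\cL_N\psi$ have columns $Y_1,\dots,Y_N$, and let $F=e^{-\|Y\|_2^2/2}$. We replace the entries by Gaussians one at a time; every intermediate model satisfies (a). An entry in position $(j,m)$ affects only $Y_j$ and $Y_m$, with coefficients $O(N^{-1/2})$. The Gaussian function has bounded third derivatives, so this replacement changes $\E F$ by at most $CN^{-3/2}\E F'$, where
\[
F'=\exp\Big(-\frac12\sum_{n\ne j,m}\|Y_n\|_2^2\Big).
\]
There are $kN^2$ entries, so it suffices to prove $\E F'\le C\,\E F$.

Write $(Y_n)_{n\ne j,m}=W+\zeta$, where $\zeta$ is the contribution of the entries in rows and columns $j,m$ of the $G_i$. Then $W$ is independent of $(\zeta,Y_j,Y_m)$. Moreover $\zeta$ is centered, and $\zeta,Y_j,Y_m$ have bounded mean squared norms. With $z=\E e^{-\|W\|_2^2/2}$, Jensen's inequality gives $\E F\ge e^{-C}z$ and $z\ge e^{-CN}$. The columns of $\zeta$ involve disjoint sets of at most $4k$ entries, with coefficients $O(N^{-1/2})$. Hence $\E[e^{-\langle W,\zeta\rangle}\mid W]\le e^{C\|W\|_2^2/(2N)}$, and
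\[
\E F'\le\E e^{-(1-C/N)\|W\|_2^2/2}\le z^{1-C/N}\le C'z\le C''\E F.\qedhere
\]
\end{proof}

\begin{lemma}\label{entropy}
Let $\mathcal G_\delta=\{\psi:\|\Gamma(\psi)-\Gamma\|<\delta\}$.

\noindent(i) Under (c), $\lim_{\delta\to0}\limsup_N N^{-1}\log\vol(\mathcal G_\delta)\le\cH(\Gamma)$.

\noindent(ii) Suppose $\cH(\Gamma)>-\infty$ and $\delta>0$. There is $K$ such that, for large $N$, the vectors $\psi\in\mathcal G_\delta$ for which all entries of $V_N\psi$ have modulus at most $K/\sqrt N$ form a set of $\vol$-measure at least $e^{N(\cH(\Gamma)-3\delta)}$.
\end{lemma}

\begin{proof}
(i) Let $Q_\infty(\Xi)$ be positive and invertible. By (c), $Q_N(\Xi)$ is bounded below by a positive constant for large $N$. The claim follows from Markov's inequality and the identity
\[
\int e^{-\frac N2\tr\Xi\Gamma(\psi)}d\vol=\det Q_N(\Xi)^{-1/2}.
\]

(ii) Consider centered Gaussian vectors $\psi$ with covariance $\Sigma_N/N$, where $\sup_N\|\Sigma_N^{\pm1}\|<\infty$. Let $\mathcal C$ be the set of pairs $(\Gamma',h)$ such that, for some such sequence,
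\[
\E\Gamma(\psi)\to\Gamma',\qquad \frac d2+\liminf_N\frac1{2N}\log\det\Sigma_N\ge h .
\]
This set is convex, since $\log\det$ is concave and $\E\Gamma(\psi)$ is linear in $\Sigma_N$. On it $h\le\frac12\tr\rho'$, where $\rho'$ is the upper left block of $\Gamma'$. Its closure is therefore the hypograph of a closed proper concave function $\widetilde\cH$, which is the infimum of its affine majorants.

Let $\frac12\tr\Xi\Gamma'+a$ be such a majorant, and let $\nu$ be the spectral measure of $Q_\infty(\Xi)$ under $\tr\otimes\tau$. The choice $\Sigma_N=(Q_N(\Xi)_++\eta)^{-1}$ gives
\[
a\ge\frac12\int\Big(1-\frac t{t_++\eta}-\log(t_++\eta)\Big)d\nu(t),\qquad\eta>0 .
\]
Letting $\eta\to0$ shows that $\nu$ is carried by $[0,\infty)$, so $Q_\infty(\Xi)\ge0$ by faithfulness. We may thus use $\Xi+\eta(I\oplus0)$ in the definition of $\cH$, which yields
\[
a\ge-\frac12\int\log(t+\eta)\,d\nu(t)\ge\cH(\Gamma)-\frac12\tr\Xi\Gamma-\frac\eta2\tr\rho .
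\]
Hence $\widetilde\cH(\Gamma)\ge\cH(\Gamma)$.

Now choose $(\Gamma',h)\in\mathcal C$ within $\delta/2$ of $(\Gamma,\cH(\Gamma))$, with its Gaussian vector $\psi$. By Bernstein's inequality, $\psi\in\mathcal G_\delta$ and $\langle\psi,\Sigma_N^{-1}\psi\rangle\ge d-\delta$ outside an event of probability $Ce^{-cN}$. \v Sid\'ak's inequality \cite{Sid} states that the probability of an intersection of symmetric slabs under a centered Gaussian law is at least the product of their probabilities. So the bound on the entries holds with probability at least $(1-2e^{-c'K^2})^{2dN}$. For large $K$, the three conditions hold together with probability at least $e^{-\delta N}$. On this event the density of $\psi$ with respect to $\vol$ is at most $\det\Sigma_N^{-1/2}e^{-N(d-\delta)/2}$, and (ii) follows.
\end{proof}

\section{Outliers of polynomials using a volume method}\label{sec3}

Let $P$ be a self-adjoint polynomial, and let $\lambda\in\R\setminus\spec P_\infty$. The question whether $P_N$ has an eigenvalue near $\lambda$ reduces to a question about a pencil. Indeed, Higman's identity
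\[
\begin{pmatrix}1&f\\0&1\end{pmatrix}\begin{pmatrix}e+fg&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-g&1\end{pmatrix}=\begin{pmatrix}e&f\\-g&1\end{pmatrix},
\]
applied repeatedly, produces a pencil
\begin{equation}\label{lin}
\cL=U\big((\lambda-P)\oplus I\big)U' ,
\end{equation}
where $U,U'$ and their inverses are polynomials. In particular $\cL_\infty$ is invertible. With the energy and entropy of this pencil, define
\begin{equation}\label{J}
J(\lambda)=\liminf_{\tr\rho\to\infty}\big(\cE(\Gamma)-\cH(\Gamma)\big)-\ell,\qquad \ell=(\tr\otimes\tau)\log|\cL_\infty| .
\end{equation}
The lower limit runs over all $\Gamma\ge0$. Note that $J$ depends on the $D_j$ only through their limit. We set $J=0$ on $\spec P_\infty$ and write $\lambda_+=\max\spec P_\infty$.

\begin{theorem}\label{thm1}
Suppose that conditions (a) and (b) hold, and let $\lambda\in\R\setminus\spec P_\infty$. Then for every $\epsilon>0$,
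\begin{equation}\label{low}
\liminf_{N\to\infty}\frac1N\log\PP\big(\dist(\lambda,\spec P_N)<\epsilon\big)\ge-J(\lambda).
\end{equation}
If (c) also holds, then
\begin{equation}\label{up}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(\dist(\lambda,\spec P_N)<\epsilon\big)=-J(\lambda).
\end{equation}
In that case $\lmax(P_N)$ satisfies the large deviation principle at speed $N$, with the good rate function equal to $J$ on $[\lambda_+,\infty)$ and to $+\infty$ elsewhere. On $[\lambda_+,\infty)$, $J$ is nondecreasing, and it is strictly increasing where it is finite.
\end{theorem}

\begin{remark}
For $P=(G+G^\top)/\sqrt2$ we have $d=1$ and $B_N=\lambda$. The entropy is finite only at $\Gamma=\rho\,(1,\lambda)^\top(1,\lambda)$ with $\rho>0$, where
\[
\cH=\frac{1+\log\rho}2,\qquad \cE=\frac12\log(1+\rho)+\frac{\rho\lambda^2}{2(1+2\rho)} .
\]
So $J(\lambda)=\lambda^2/4-1/2-\int\log|\lambda-t|\,d\mu_{\rm sc}(t)$, which is the GOE rate of \cite{BDG}.
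\end{remark}

\begin{remark}
Complex coefficients and GUE matrices are covered by writing complex numbers as real $2\times2$ matrices. Rectangular matrices are obtained by including projections among the $D_j$. In particular, the theorem applies to every self-adjoint polynomial in the auto-covariance matrices of a Gaussian moving average $\sum_{j\le m}\Psi_j\varepsilon_{t-j}$, when time is taken modulo $T$ and the $\Psi_j$ converge as in (b) and (c).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $s_1\le\dots\le s_{dN}$ be the singular values of $\cL_N$. By \eqref{lin}, on $\{\max_i\|G_i\|\le K\}$ the numbers $s_1\wedge1$ and $\dist(\lambda,\spec P_N)\wedge1$ are comparable, with constants depending on $K$. In view of \eqref{norm}, it suffices to prove \eqref{low} and \eqref{up} for the event $\{s_1\le\epsilon\}$.

Choose $c\in(0,1)$ with $|\cL_\infty|\ge2c$. For $\eta\in(0,1)$ let
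\[
\Omega_\eta=\Big\{\#\{i:s_i<c\}\le\eta N,\quad \Big|\sum_i\log(s_i\vee c)-N\ell\Big|\le\eta N\Big\}.
\]
Its complement is negligible by Lemma \ref{bulk}. For $R^2\ge2d/c^2$ define
\[
Z_R=\int_{R\le\|\psi\|_2\le2R}\exp\big(-\tfrac N2\|\cL_N\psi\|_2^2\big)\,d\vol(\psi).
\]
Always $Z_R\le e^{C_RN}$. The theorem will follow from three deterministic bounds, valid for $\epsilon<c$ and large $N$:
\begin{align}
Z_R&\le e^{-N(\ell-\eta)}(4eR^2/\eta)^{\eta N/2}&&\text{on }\Omega_\eta,\label{z1}\\
Z_R&\ge e^{-N(\ell+\eta+2R^2\epsilon^2)}&&\text{on }\Omega_\eta\cap\{s_1\le\epsilon\},\label{z2}\\
Z_R&\le e^{-NR^2\epsilon^2/4}(2/\epsilon^2)^{dN/2}&&\text{on }\{s_1>\epsilon\}.\label{z3}
\end{align}

\noindent\textbf{Proof of \eqref{z1}--\eqref{z3}.}
Use coordinates $t_i$ in a basis of right singular vectors. Suppose that $m\le\eta N$ singular values are below $c$. Integrate the corresponding coordinates over the ball of radius $2R$, which contributes at most $(4eR^2N/m)^{m/2}$. Integrate the others over $\R$, which contributes $\prod_{s_i\ge c}s_i^{-1}\le\prod_i(s_i\vee c)^{-1}$. This gives \eqref{z1}.

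For \eqref{z2}, restrict the integral to $t_1\in[R,3R/2]$ and $\sum_{i\ge2}t_i^2\le R^2$, and replace $s_i$ by $s_i\vee c$ for $i\ge2$. Under the resulting Gaussian law, $\sum_{i\ge2}t_i^2$ has mean at most $d/c^2$, so the second restriction has probability at least $1/2$. Thus
\[
Z_R\ge\frac R4\sqrt{\frac N{2\pi}}\;e^{-2NR^2\epsilon^2}\prod_{i\ge2}(s_i\vee c)^{-1}.
\]
For \eqref{z3}, bound the integrand by $e^{-NR^2\epsilon^2/4}e^{-N\epsilon^2\|\psi\|_2^2/4}$.

\medskip\noindent\textbf{Proof of \eqref{low}.}
Let $p_\epsilon=\liminf N^{-1}\log\PP(s_1\le\epsilon)$, and take $\Gamma$ with $\tr\rho=2R^2$. Lemmas \ref{energy} and \ref{entropy}(ii) give
\[
\liminf_N N^{-1}\log\E Z_R\ge\cH(\Gamma)-\cE(\Gamma).
\]
Combining this with \eqref{z1} and \eqref{z3}, and letting $\eta\to0$, we get
\[
\cH(\Gamma)-\cE(\Gamma)\le\max\Big\{p_\epsilon-\ell,\ -\frac{R^2\epsilon^2}4+\frac d2\log\frac2{\epsilon^2}\Big\}.
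\]
As $\tr\rho\to\infty$ this becomes $p_\epsilon\ge-J(\lambda)$.

\medskip\noindent\textbf{Proof of \eqref{up}.}
The matrices $\Gamma(\psi)$ with $\|\psi\|_2\le2R$ lie in a compact set independent of $N$. Lemma \ref{energy}, Lemma \ref{entropy}(i) and a finite covering give
\[
\limsup_N N^{-1}\log\E Z_R\le\sup_{\tr\rho\ge R^2}\big(\cH(\Gamma)-\cE(\Gamma)\big).
\]
By \eqref{z2},
\[
\PP(s_1\le\epsilon)\le\PP(\Omega_\eta^c)+e^{N(\ell+\eta+2R^2\epsilon^2)}\,\E Z_R .
\]
Let $N\to\infty$, then $\eta,\epsilon\to0$, and finally $R\to\infty$. This bounds the left side of \eqref{up} by $-J(\lambda)$, and \eqref{low} gives equality.

\medskip\noindent\textbf{The largest eigenvalue.}
By \eqref{up}, $J$ is lower semicontinuous, and by \eqref{norm} it tends to infinity at infinity. So for $x>\lambda_+$ the infimum $J_0(x)=\inf_{\lambda\ge x}J(\lambda)$ is attained. From \eqref{up}, \eqref{norm} and a finite covering, and from \eqref{low}, we obtain for every $\delta>0$
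\begin{equation}\label{tails}
\limsup_N\frac1N\log\PP(\lmax\ge x)\le-J_0(x)\le\liminf_N\frac1N\log\PP(\lmax>x-\delta).
\end{equation}

Suppose $J_0(x)<\infty$, and take $\delta\in(0,1)$ with $x-2\delta>\lambda_+$. For large $K$, the event $\cA=\{\lmax>x-\delta,\ \max_i\|G_i\|\le K\}$ has probability at least $e^{-N(J_0(x)+o(1))}$. In the space of the standard Gaussian entries, its Euclidean neighborhood of radius $c_K\delta\sqrt N$ is contained in $\{\lmax\ge x-2\delta\}$, for some $c_K>0$. Let $\Psi$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite{Led} gives
\[
\PP(\lmax\ge x-2\delta)\ge\Psi\Big(\sqrt N\big(c_K\delta-\sqrt{2J_0(x)}-o(1)\big)\Big).
\]
The left side tends to $0$ by \eqref{strong}, so $\sqrt{2J_0(x)}\ge c_K\delta$. Then \eqref{tails} gives
\[
\sqrt{2J_0(x-2\delta)}\le\sqrt{2J_0(x)}-c_K\delta .
\]
Thus $J_0$ is positive, and strictly increasing where it is finite. In particular $J_0=J$ on $(\lambda_+,\infty)$.

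If $J(x)<\infty$, it follows that $\PP(\lmax\ge x+\delta)$ is exponentially smaller than $\PP(\lmax>x-\delta)$. Hence $\PP(|\lmax-x|<\delta)\ge e^{-N(J(x)+o(1))}$. At $x=\lambda_+$ the same bound follows from \eqref{strong}. Finally, $\{\lmax\le\lambda_+-\delta\}$ is negligible by Lemma \ref{bulk}. Together with \eqref{tails}, these bounds give the large deviation principle.
\end{proof}

\section{Large deviations of the largest eigenvalue of $A_T$}\label{sec4}

We return to the model \eqref{model}. The maximum in \eqref{kappa} equals its first term for $r\le\sqrt y$ and its second term for $r\ge\sqrt y$. The function $\kappa$ decreases up to the point $r_0<\sqrt y$ defined by $r_0(1+2r_0)=y$, where $\kappa(r_0)=b$, and then increases. So $r_\pm(u)$ are well defined for $u>b$.

\begin{theorem}\label{thm2}
Suppose that the entries of $\varepsilon_1,\dots,\varepsilon_T$ are independent and sharp sub-Gaussian, and that $p/T\to y\in(0,\infty)$. Then $l_1$ satisfies the large deviation principle at speed $T$, with rate function $I$ given by \eqref{rate} on $[b,\infty)$ and equal to $+\infty$ elsewhere.

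Moreover, let $u_1,v_1$ be leading unit left and right singular vectors of $X_s$, and let $\lambda>b$. Conditionally on $l_1\ge\lambda$,
\begin{equation}\label{overlap}
|\langle u_1,v_1\rangle|\longrightarrow\frac{\sqrt{(r_+(\lambda)^2-y)_+}}{r_+(\lambda)-r_-(\lambda)}\quad\text{in probability}.
\end{equation}
\end{theorem}

\begin{remark}
Put $\lambda_c=\kappa(\sqrt y)=\sqrt y(1+\sqrt y)^3$. The derivative of $\log\kappa$ jumps by $4/(1+\sqrt y)^2$ at $\sqrt y$. So $I'$ is continuous at $\lambda_c$, while $I''$ jumps there. The limit in \eqref{overlap} is zero for $\lambda\le\lambda_c$, positive for $\lambda>\lambda_c$, and tends to $1$ as $\lambda\to\infty$. For $y=1$ we have $b=27/4$ and $\lambda_c=8$.
\end{remark}

\begin{remark}
As $\lambda\to\infty$, $I(\lambda)\sim\sqrt\lambda/2$. Suppose instead that $\varepsilon_{t-s}$ in \eqref{model} is replaced by an independent sequence, both being Gaussian. For unit vectors $u,v$ and $|\theta|<1$, the new matrix $X$ satisfies $\E e^{\theta Tu^\top Xv}\le(1-\theta^2)^{-T/2}$. A net argument then gives a tail exponent of at least $(1-o(1))\sqrt\lambda$. A calibration based on independent copies therefore underestimates the far tail by an exponential factor.
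\end{remark}

\begin{remark}
In \cite{WY} the sum defining $X_s$ has $T$ terms. This changes $A_T$ by a factor $1+O(1/T)$ and does not affect the theorem. The moments used there have order $(\log p)^{1.01}$. For orders $k$ with $k/T\to\gamma>0$, Varadhan's lemma and \eqref{norm} give $T^{-1}\log\E\tr A_T^k\to\sup_{\lambda\ge b}(\gamma\log\lambda-I(\lambda))$.
\end{remark}

We deduce Theorem \ref{thm2} from a result for several lags. Let $C_1,\dots,C_L$ be real $q\times q$ matrices such that no nonzero vector is annihilated by all the $C_s$ and $C_s^\top$; such vectors would only add zero eigenvalues. With $C_{-s}=C_s^\top$ and $X_{-s}=X_s^\top$, put
\[
H=\sum_{0<|s|\le L}C_s\otimes X_s,\qquad\Theta(\omega)=\sum_{0<|s|\le L}C_se^{\mathrm is\omega}.
\]
For $q=L+1$ and $C_s=e_1e_{s+1}^\top$, the square of $\lmax(H)$ is the largest eigenvalue of $\sum_{s=1}^LX_sX_s^\top$.

Under $p^{-1}\tr$, the $X_s$ converge in distribution to a compound free Poisson family $(\mathsf x_s)$. The joint free cumulant of $\mathsf x_{s_1},\dots,\mathsf x_{s_m}$ is $y^{m-1}$ if $s_1+\dots+s_m=0$, and is zero otherwise; see \cite{BB,NS}. Let $H_\infty=\sum C_s\otimes\mathsf x_s$ and $x_+=\max\spec H_\infty>0$. For $x>x_+$ set
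\[
M_x=y\,(\mathrm{id}\otimes\tau)(x-H_\infty)^{-1},\qquad \ell_x=y\,(\tr\otimes\tau)\log(x-H_\infty).
\]
Integrals over $\omega\in[0,2\pi]$ are normalized to have total mass one. On the open set
\[
\cD=\{M\text{ real symmetric}:\ M>0,\ M^{-1}>\Theta(\omega)\text{ for all }\omega\}
\]
define
\[
\Phi_x(M)=\frac12\Big(x\tr M-y\log\det M+\int\log\det(I-M\Theta)\,d\omega\Big),\qquad\Delta_x(M)=\Phi_x(M)-\Phi_x(M_x).
\]
It is shown below that $M_x\in\cD$.

\begin{definition}
An \textbf{exit path} is a continuous path $\gamma:[0,1]\to\{M>0\}$ with $\gamma(0)=M_x$, $\gamma([0,1))\subset\cD$ and $\gamma(1)\notin\cD$. Its \textbf{height} is $\sup_{t<1}\Delta_x(\gamma(t))$. We denote by $\cI(x)$ the infimum of all heights.
\end{definition}

A \emph{profile} is a real $q\times q$ matrix $\rho\ge0$ of trace one. It is also shown below that the ray $M_x+\theta\rho$, $\theta\ge0$, stopped when it leaves $\cD$, is an exit path. Its height $\cI(x,\rho)$ is lower semicontinuous in $\rho$. Let $\psi_1\in\R^q\otimes\R^p$ be a leading unit eigenvector of $H$; then $\psi_1\psi_1^\top$ is a profile.

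\begin{theorem}\label{thm3}
Under the conditions of Theorem \ref{thm2}, $\lmax(H)$ satisfies the large deviation principle at speed $T$. The rate function is $+\infty$ below $x_+$, zero at $x_+$, and $\cI(x)=\inf_\rho\cI(x,\rho)$ for $x>x_+$. Moreover, for $x>x_+$ and every closed set $\mathcal R$ of profiles,
\begin{equation}\label{prof}
\lim_{\delta\to0}\limsup_{T\to\infty}\frac1T\log\PP\big(|\lmax(H)-x|\le\delta,\ \psi_1\psi_1^\top\in\mathcal R\big)\le-\inf_{\rho\in\mathcal R}\cI(x,\rho).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $q=2$, $C_s=e_1e_2^\top$, and no other lag. Then $\lmax(H)=\sqrt{l_1}$, $x_+=\sqrt b$ by \cite{LPY,WY}, and the off-diagonal entry of $\psi_1\psi_1^\top$ is $\langle u_1,v_1\rangle/2$. Proposition \ref{prop} in Section \ref{sec5} shows that $\cI(x)=I(x^2)$. This proves the large deviation principle.

Let $x=\sqrt\lambda$. Since $I$ is continuous and strictly increasing on $[b,\infty)$, we have $\PP(l_1\ge\lambda)=e^{-T\cI(x)+o(T)}$, and conditionally on this event $\lmax(H)\to x$. By Proposition \ref{prop}, $\cI(x,\rho)>\cI(x)$ unless $\rho$ is proportional to $M^+-M_x$ or $M^--M_x$, with $M^\pm$ and $M_x$ given by \eqref{saddle}. By \eqref{prof} and lower semicontinuity, $\psi_1\psi_1^\top$ concentrates conditionally on these profiles. Their off-diagonal entries give \eqref{overlap}.
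\end{proof}

It remains to prove Theorem \ref{thm3}. Steps 2--4 below adapt the tilting method of \cite{GH}. Eigenvector profiles and the continuity argument follow ideas of \cite{DGH,GHR}. The lower bound for non-Gaussian noise comes from Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $E=(\varepsilon_1,\dots,\varepsilon_T)$ and let $S$ be the $T\times T$ nilpotent shift, so that $X_s=ES^sE^\top/T$. The \emph{circular model} is the one with Gaussian $E$ and with $S$ replaced by the cyclic shift.

Put $N=p+T$, $D_1=\sqrt{N/T}\,(I_p\oplus0)$ and $D_2=0\oplus S$. If $E/\sqrt N$ is the upper right corner of $G$, then $X_s\oplus0=D_1GD_2^sG^\top D_1$. Both models satisfy (a) and (b), with the same limit, and the circular model also satisfies (c). So Lemma \ref{bulk} and Theorem \ref{thm1} apply to $H$ padded with zeros. Let $\cJ=(1+y)J$ be the resulting rate at speed $T$.

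\medskip\noindent\textbf{Step 1. The set $\cD$ and the matrix $M_x$.}
For $M\in\cD$ let $\Theta_M=M^{1/2}\Theta M^{1/2}$. The function $I-\Theta_M$ is positive with mean $I$, so its Fourier coefficients satisfy $\|M^{1/2}C_sM^{1/2}\|\le1$. This has two consequences.

First, a ray $M_0+\theta\rho$ with $M_0\in\cD$ cannot stay in $\cD$ forever, since that would force $\rho C_s=C_s\rho=0$ for all $s$. It cannot return to $\cD$ either, because its inverse decreases. Second, $\Theta_M$ is Lipschitz in $\omega$, uniformly in $M\in\cD$. Hence
\begin{equation}\label{steep}
\chi(M):=\int\tr(I-\Theta_M)^{-1}d\omega\longrightarrow\infty
\end{equation}
when $M$ tends to a positive definite boundary point of $\cD$.

By the formula for the free cumulants, the matrix-valued $R$-transform of $H_\infty$ is $W\mapsto\int\Theta(I-yW\Theta)^{-1}d\omega$. The relation between the Cauchy transform and the $R$-transform \cite{MS} gives, for large $x$,
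\begin{equation}\label{dyson}
xI=yM_x^{-1}+\int\Theta(I-M_x\Theta)^{-1}d\omega .
\end{equation}
The matrix $M_x$ is real, positive definite and analytic in $x>x_+$. So \eqref{dyson} persists as $x$ decreases, as long as $M_x\in\cD$. It implies $\chi(M_x)=x\tr M_x+q-qy$. By \eqref{steep}, $M_x$ cannot reach the boundary of $\cD$ at any $x>x_+$.

Equation \eqref{dyson} says that $M_x$ is a critical point of $\Phi_x$. Hence $\frac d{dx}\Phi_x(M_x)=\frac12\tr M_x=\frac12\frac d{dx}\ell_x$. Comparing both sides as $x\to\infty$, we get
\begin{equation}\label{const}
\Phi_x(M_x)=\frac12\ell_x+\frac{qy}2(1-\log y).
\end{equation}

\medskip\noindent\textbf{Step 2. The mean of a restricted Gaussian integral.}
In this proof, $\vol$ denotes $(T/2\pi)^{qp/2}$ times Lebesgue measure on $\R^q\otimes\R^p$. For a ball $\cU$ centered at $M\in\cD$, put
\[
Z(\cU)=\int_{\psi\psi^\top\in\cU}\exp\big(-\tfrac T2\langle\psi,(x-H)\psi\rangle\big)\,d\vol(\psi).
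\]
We claim that, given $\eta>0$, for every small enough $\cU$ and all large $T$,
\begin{equation}\label{mean}
\frac1T\log\E Z(\cU)+\Delta_x(M)+\frac12\ell_x\le\eta ,
\end{equation}
and that in the circular model the left side is also at least $-\eta$.

Let $\psi\psi^\top=M'\in\cU$. Since there is no lag zero, $\langle\psi,H\psi\rangle$ is an affine function of each single entry of $E$. By sharp sub-Gaussianity, replacing the entries one at a time by Gaussians can only increase $\E e^{\frac T2\langle\psi,H\psi\rangle}$.

For Gaussian $E$, the $q\times T$ matrix $\zeta=M'^{-1/2}\psi E$ is standard Gaussian, and $T\langle\psi,H\psi\rangle=\langle\zeta,\Theta_{M',T}\,\zeta\rangle$. Here $\Theta_{M',T}$ is the block Toeplitz, or block circulant, matrix with symbol $\Theta_{M'}$. Its spectrum lies between the extreme eigenvalues of the symbol, and $T^{-1}\tr\Theta_{M',T}^j\to\int\tr\Theta_{M'}^j\,d\omega$ for every $j$. Therefore, locally uniformly in $M'$,
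\[
\E e^{\frac T2\langle\psi,H\psi\rangle}=\det(I-\Theta_{M',T})^{-1/2}=\exp\Big(-\frac T2\int\log\det(I-M'\Theta)\,d\omega+o(T)\Big).
\]

Next, if $\psi$ has independent $N(0,M/p)$ columns, then $\psi\psi^\top\to M$, and the density of $\psi$ with respect to $\vol$ is $\det(TM/p)^{-p/2}e^{-\frac p2\tr M^{-1}\psi\psi^\top}$. So for small $\cU$ and large $T$, the number $T^{-1}\log\vol\{\psi\psi^\top\in\cU\}$ is arbitrarily close to $\frac y2\log\det M+\frac{qy}2(1-\log y)$. The claim follows from these two computations and \eqref{const}.

\medskip\noindent\textbf{Step 3. Proof of \eqref{prof}.}
This step applies to both models. Fix a profile $\rho$, a number $\theta\ge0$ with $M=M_x+\theta\rho\in\cD$, a number $\eta>0$, and a ball $\cU$ as in \eqref{mean}. Let $g(t)=1/\max\{x-t,(x-x_+)/2\}$. By Lemma \ref{bulk}, outside a negligible event, $T^{-1}\tr_pg(H)$ and $T^{-1}\log\det g(H)$ are as close as we wish to $M_x$ and $-\ell_x$. Suppose also that $|\lmax(H)-x|\le\delta$ and $\|\psi_1\psi_1^\top-\rho\|\le\delta$.

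Write $\psi=t\psi_1+\psi'$ with $\psi'\perp\psi_1$. We decrease $Z(\cU)$ by restricting to $t\in[\sqrt\theta,\sqrt\theta+T^{-1/2}]$ and by replacing $x-H$ with $g(H)^{-1}$ on $\psi_1^\perp$. After normalization, $\psi'$ is then Gaussian with covariance $g(H)/T$ on $\psi_1^\perp$. Since $g$ is bounded, Chebyshev's inequality shows that
\[
\psi\psi^\top=\theta\psi_1\psi_1^\top+T^{-1}\tr_pg(H)+o(1)
\]
with probability at least $1/2$. For small $\delta$ this matrix lies in $\cU$. Hence $Z(\cU)\ge e^{-T(\ell_x/2+\theta\delta+\eta)}$.

By Markov's inequality and \eqref{mean}, the event under consideration has probability at most $e^{-T(\Delta_x(M)-\theta\delta-2\eta)}$. Choosing $\theta$ almost optimally for each $\rho$, and covering $\mathcal R$ by finitely many balls, we obtain \eqref{prof}.

\medskip\noindent\textbf{Step 4. The bound $\cJ\le\cI$.}
We work in the circular model. For $M=\psi\psi^\top\in\cD$, let $\PP_\psi$ be the law whose density with respect to $\PP$ is proportional to $e^{\frac T2\langle\psi,H\psi\rangle}$. Up to a rotation of $\R^p$, it is obtained from a standard Gaussian matrix $E$ by replacing the block $\zeta$ of its first $q$ rows with $(I-\Theta_{M,T})^{-1/2}\zeta$.

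In this coupling, on $\{\|E\|\le K\sqrt T\}$, the largest eigenvalue is locally bounded and locally Lipschitz in $M$, uniformly in $T$. It is also $O(T^{-1/2})$-Lipschitz in $E$. By Gaussian concentration and the Arzel\`a--Ascoli theorem, along a subsequence it converges in probability, locally uniformly in $M$, to a nonrandom continuous function $\Lambda(M)$. This function stays bounded as $M\to0$. Using $\psi$ as a test vector gives
\begin{equation}\label{test}
\Lambda(M)\ge(\chi(M)-q)/\tr M .
\end{equation}

We claim that
\begin{equation}\label{plant}
\Lambda(M)=x>x_+\quad\Longrightarrow\quad\cJ(x)\le\Delta_x(M).
\end{equation}
Let $\cA=\{|\lmax(H)-x|<\delta,\ \log\det(x+2\delta-H)\ge T\ell_x\}$. The coupling changes $H$ by a matrix of bounded rank, and $\ell_{x+2\delta}>\ell_x$. So if $\cU$ is a small ball around $M$, then $\PP_\psi(\cA)\ge1/2$ whenever $\psi\psi^\top\in\cU$ and $T$ is large in the subsequence. By Fubini's theorem, $\E[Z(\cU)1_\cA]\ge\frac12\E Z(\cU)$. On $\cA$,
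\[
Z(\cU)\le e^{C\delta T}\det(x+2\delta-H)^{-1/2}\le e^{C\delta T-T\ell_x/2}.
\]
Step 2 now gives $\PP(\cA)\ge\frac12e^{-T(\Delta_x(M)+\eta+C\delta)}$ along the subsequence, and \eqref{plant} follows from \eqref{up}.

We have $\cJ(x)>0=\Delta_x(M_x)$, so \eqref{plant} shows that $\Lambda(M_x)\ne x$ for every $x>x_+$. Since $\Lambda(M_x)<x$ for large $x$, this inequality holds for all $x>x_+$. On the other hand, by \eqref{steep} and \eqref{test}, $\Lambda$ tends to infinity along every exit path. So every exit path contains a point $M\in\cD$ with $\Lambda(M)=x$, and \eqref{plant} gives $\cJ(x)\le\cI(x)$.

\medskip\noindent\textbf{Step 5. Conclusion.}
Theorem \ref{thm1} and \eqref{prof}, applied to the circular model, give $\cJ(x)\ge\inf_\rho\cI(x,\rho)\ge\cI(x)$. By Step 4 the three quantities are equal. In particular $\cI$ is positive and nondecreasing, and it is strictly increasing where finite.

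Return to the original model. The large deviation upper bound follows from \eqref{prof}, from \eqref{norm}, and, below $x_+$, from Lemma \ref{bulk}. It implies that $\lmax(H)\to x_+$ in probability, which is the lower bound at $x_+$. For $x>x_+$ with $\cI(x)<\infty$, \eqref{low} gives $\PP(\lmax(H)>x-\delta)\ge e^{-T(\cI(x)+o(1))}$. By the upper bound, $\PP(\lmax(H)\ge x+\delta)$ is exponentially smaller. This proves the lower bound at $x$, and with it Theorem \ref{thm3}.
\end{proof}

\section{Derivation of the explicit rate function}\label{sec5}

In this section $q=2$, $C_s=e_1e_2^\top$ for a single lag $s$, and $x>\sqrt b$. We write $r_\pm=r_\pm(x^2)$.

\begin{proposition}\label{prop}
We have $\cI(x)=I(x^2)$. Moreover, every exit path of height $\cI(x)$ passes through $M^+$ or $M^-$, where
\begin{equation}\label{saddle}
M^\pm=\frac1x\begin{pmatrix}y+r_+&\pm\sqrt{(r_+^2-y)_+}\\\pm\sqrt{(r_+^2-y)_+}&y+r_+\end{pmatrix},\qquad\text{and}\qquad M_x=\frac{y+r_-}x\,I .
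\end{equation}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Reduction to two variables}

Let $M>0$ have off-diagonal entry $n$. The matrix $M\Theta$ has one eigenvalue of each sign, and $\det(I-M\Theta)=1-\det M-2n\cos s\omega$. Hence $\cD=\{M>0:\det M+2|n|<1\}$. Define $w\ge w'\ge0$ by
\[
w+w'=1-\det M,\qquad ww'=n^2 .
\]
An exit path ends at a point where $w=w'$. We have $M_{11}M_{22}=(1-w)(1-w')$. Also $\det(I-M\Theta)=|\sqrt w\mp\sqrt{w'}e^{\mathrm is\omega}|^2$, whose logarithm has mean $\log w$. Therefore
\begin{equation}\label{phi}
2\Phi_x(M)\ge\phi(w,w'):=2x\sqrt{(1-w)(1-w')}-y\log(1-w-w')+\log w ,
\end{equation}
with equality if and only if $M_{11}=M_{22}$.

For $M=mI$ with $0<m<1$, equation \eqref{dyson} reads
\[
x=g(m):=\frac ym+\frac m{1-m^2}.
\]
In terms of $r=m^2/(1-m^2)$, this is
\begin{equation}\label{branch1}
xm=y+r,\qquad x^2=\frac{(1+r)(y+r)^2}r .
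\end{equation}
The function $g$ is strictly convex with minimum $\sqrt b$, so there are two roots $m_-<m_+$. For large $x$, equation \eqref{dyson} has a unique solution near zero, by the implicit function theorem. So $M_x=m_-I$ for large $x$, and by analyticity for all $x>\sqrt b$. The root $m_-$ corresponds to $r=r_-$, which gives the formula for $M_x$ in \eqref{saddle}. Exit paths therefore start at $(w_1,0)$, where $w_1=1-m_-^2$.

\subsection{The minimal height}

For fixed $w\in(0,1)$,
\[
\sqrt{1-w'}\;\partial_{w'}\phi=\frac{y\sqrt{1-w'}}{1-w-w'}-x\sqrt{1-w}
\]
increases strictly to $+\infty$ on $w'\in[0,1-w)$. So $\phi(w,\cdot)$ has a unique minimizer $h(w)$ on this interval, and $h$ is continuous.

Let $w_0=(1-y/x)/2$, which lies in $(0,1/2)$ since $x>y$. Evaluating the derivative at $w'=w$ shows that $h(w)<w$ exactly when $w>w_0$, and that $h(w_0)=w_0$. Evaluating it at $w'=0$ shows that $h(1-m^2)=0$ exactly when $xm^3\le y$. At a root of $g(m)=x$, this last condition is equivalent to $r^2\le y$. Since $r_-<\sqrt y$, we get $h=0$ near $w_1$, and in particular $w_1>w_0$.

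The function $f(w)=\phi(w,h(w))$ is continuously differentiable, with
\[
f'(w)=-x\sqrt{\frac{1-h(w)}{1-w}}+\frac y{1-w-h(w)}+\frac1w .
\]
We have $f'(w_0)=1/w_0>0$. For $w=1-m^2$ slightly below $w_1$ we have $f'(w)=(g(m)-x)/m<0$. So the maximum of $f$ on $[w_0,w_1]$ is attained at an interior point $w^*$. We claim that
\begin{equation}\label{height}
2\cI(x)=f(w^*)-f(w_1).
\end{equation}

The path $(w,h(w))$, with $M_{11}=M_{22}$, $n\ge0$ and $w$ decreasing from $w_1$ to $w_0$, is an exit path of this height. Conversely, take any exit path. If it meets the line $w=w^*$, then $\sup2\Phi_x\ge f(w^*)$ along it by \eqref{phi}. Equality requires $w'=h(w^*)$ and $M_{11}=M_{22}$ at the meeting point. If it does not meet this line, it ends at a point $(w,w)$ with $w^*<w<1/2$. On $[w_0,1/2)$,
\[
\frac d{dw}\phi(w,w)=-2x+\frac{2y}{1-2w}+\frac1w>0 ,
\]
so $\phi(w,w)>\phi(w^*,w^*)\ge f(w^*)$. This proves \eqref{height}. It also shows that every optimal path passes through $(w^*,h(w^*))$ with $M_{11}=M_{22}$.

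\subsection{Exact formula for $I$}

It remains to solve $f'(w^*)=0$. There are two cases.

\medskip\noindent\underline{Case 1: $h(w^*)=0$.} Then $w^*=1-m_+^2$, and the corresponding $r$ satisfies \eqref{branch1} with $r_0<r\le\sqrt y$. Thus $\kappa(r)=x^2$ and $r=r_+$. The matrix is $m_+I=x^{-1}(y+r_+)I$, in agreement with \eqref{saddle}.

\medskip\noindent\underline{Case 2: $h(w^*)>0$.} Both partial derivatives of $\phi$ vanish at $(w,w')=(w^*,h(w^*))$. With $t=\sqrt{(1-w)/(1-w')}\in(0,1)$, this means
\[
1-w-w'=\frac y{xt},\qquad w=\frac t{x(1-t^2)} .
\]
Substituting $1-w'=(1-w)/t^2$ and writing $r=t^2/(1-t^2)$, we find
\[
x=t(1+y+2r),\qquad w=\frac{1+r}{1+y+2r},\qquad w'=\frac{r^2-y}{r(1+y+2r)} .
\]
Since $w'>0$, we have $r>\sqrt y$. Then $x^2=r(1+y+2r)^2/(1+r)=\kappa(r)$, so again $r=r_+$. Furthermore,
\[
x\sqrt{(1-w)(1-w')}=y+r_+,\qquad x^2ww'=r_+^2-y ,
\]
which gives \eqref{saddle}.

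\medskip
Case 1 occurs for $x^2\le\lambda_c$ and Case 2 for $x^2>\lambda_c$. The points $(w^*,h(w^*))$ and $(w_1,0)$ depend continuously on $x$, and smoothly away from $\sqrt{\lambda_c}$. At each of them, $\phi$ is stationary in the coordinates that vary with $x$. Differentiating \eqref{height} therefore gives
\[
\cI'(x)=\sqrt{(1-w^*)(1-h(w^*))}-m_-=\frac{r_+-r_-}x .
\]
As $x\downarrow\sqrt b$ the roots $m_\pm$ merge, so $\cI(x)\to0$. Integrating and substituting $u=x^2$ yields $\cI(x)=I(x^2)$. This proves Proposition \ref{prop}.\qed

\begin{thebibliography}{99}\small
\bibitem{Aus} T. Austin. Annealed almost periodic entropy. Preprint, 2025.
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).
\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
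\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001).
\bibitem{BB} M. Bhattacharjee and A. Bose. Large sample behaviour of high dimensional autocovariance matrices. \emph{Ann. Statist.} 44 (2016).
\bibitem{DGH} R. Ducatez, A. Guionnet and J. Husson. Large deviation principle for the largest eigenvalue of random matrices with a variance profile. Preprint, 2024.
\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub. How many eigenvalues of a random matrix are real? \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{FSW} Z. Fan, Y. Sun and Z. Wang. Principal components in linear mixed models with general bulk. \emph{Ann. Statist.} 49 (2021).
\bibitem{GH} A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020).
\bibitem{GHR} A. Guionnet, J. Husson and J. Reker. Large deviations for the largest eigenvalue of Gaussian Kronecker random matrices. Preprint, 2025.
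\bibitem{GM} A. Guionnet and M. Ma\"ida. Large deviations for the largest eigenvalue of the sum of two random matrices. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005).
\bibitem{HM} J. Husson and B. McKenna. Large deviations for the largest eigenvalue of generalized sample covariance matrices. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{LY} C. Lam and Q. Yao. Factor modeling for high-dimensional time series: inference for the number of factors. \emph{Ann. Statist.} 40 (2012).
\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.
\bibitem{LPY} Z. Li, G. Pan and J. Yao. On singular value distribution of large-dimensional autocovariance matrices. \emph{J. Multivariate Anal.} 137 (2015).
\bibitem{LWY} Z. Li, Q. Wang and J. Yao. Identifying the number of factors from singular values of a large sample auto-covariance matrix. \emph{Ann. Statist.} 45 (2017).
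\bibitem{LT} P. Loubaton and D. Tieplova. On the behaviour of large empirical autocovariance matrices between the past and the future. arXiv:1911.08933.
\bibitem{Male} C. Male. The norm of polynomials in large random and deterministic matrices. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{MSz} M. Meckes and S. Szarek. Concentration for noncommutative polynomials in random matrices. \emph{Proc. Amer. Math. Soc.} 140 (2012).
\bibitem{MS} J. Mingo and R. Speicher. \emph{Free Probability and Random Matrices}. Springer, 2017.
\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.
\bibitem{Sid} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967).
\bibitem{WY} Q. Wang and J. Yao. Moment approach for singular values distribution of a large auto-covariance matrix. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016); arXiv:1410.0752.
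\end{thebibliography}

\end{document}
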